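\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of a sum-product estimate]{A short proof of the $12/11$ sum-product estimate for general finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sum-product estimate of Li and Roche-Newton. Under their hypothesis on the intersections of $A$ with dilates of subfields, it yields
$$\max\{|A+A|,|A\cdot A|\}\geq \tfrac14|A|^{12/11}.$$
In particular, the logarithmic factor in their bound is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $F$. For $A\subseteq F$, write
\begin{align*}
A+A&:=\{a+b:a,b\in A\},\\
A\cdot A&:=\{ab:a,b\in A\}.
\end{align*}
A sum-product estimate says that one of these sets is much larger than $A$, unless $A$ resembles a dilate of a subfield. For prime fields, such estimates originate with Bourgain, Katz and Tao (\cite{BKT}). Garaev (\cite{Garaev}) found an explicit exponent, and a sequence of refinements led to the exponent $\frac{12}{11}$ of Rudnev (\cite{Rudnev}). Katz and Shen (\cite{KS}) carried Garaev's method over to general finite fields, where Li and Roche-Newton (\cite{LRN}) then reached Rudnev's exponent:

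\begin{theorem}\label{theorem:LRN}
Suppose that $A\subseteq F^*$ has at least two elements, and that
\begin{equation}\label{hypothesis}
|A\cap cG|\leq |G|^{1/2}\quad\text{for all subfields $G\subseteq F$ and all $c\in F$.}
\end{equation}
Then
$$\max\{|A+A|,|A\cdot A|\}\gg\frac{|A|^{12/11}}{(\log_2|A|)^{5/11}}.$$
\end{theorem}

Incidence geometry has since produced larger exponents; see, for instance, Mohammadi and Stevens (\cite{MS}) and Lewko (\cite{Lewko}). Those results require $|A|$ to be bounded in terms of the characteristic, and so they do not imply Theorem \ref{theorem:LRN}. The closest simplification that we know of is a note of Roche-Newton (\cite{RN}), in which $A\cdot A$ is replaced by the ratio set. This eases the initial pigeonholing and removes the logarithm, but the proof still uses the preliminary lemmas and the five cases of \cite{LRN}.

The purpose of this paper is to give a simpler argument which applies to the product set itself. It proves slightly more than Theorem \ref{theorem:LRN}.

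\begin{theorem}\label{theorem:main}
If $A\subseteq F^*$ satisfies \eqref{hypothesis}, then
$$\max\{|A+A|,|A\cdot A|\}\geq \tfrac14|A|^{12/11}.$$
\end{theorem}

\subsection{Remarks on the proof of Theorem \ref{theorem:main}}

Two changes account for the simplification. The first is to work with a single set. The proofs in \cite{LRN} and \cite{RN} select a set of multipliers and a different set on which they act, and must then compare the two. We observe that the relation $bu\in A$ is symmetric in $b$ and $u$, and so defines a graph. After a suitable dilation, deleting vertices of small degree leaves one set $B$ which plays both roles.

The second is to count points on lines. One application of the pigeonhole principle shows that if a line contains two points of $B\times B$, then some parallel line contains many. Each of three cases then ends with an injection into a small set.

No covering lemma, dyadic decomposition or Pl\"unnecke inequality for different summands is needed. Nor are Rudnev's selection lemma and the two polynomial lemmas used in \cite{LRN}. The one sumset inequality that we require is proved in Section \ref{section:prelim}.

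\subsection{Notation}

We write $cX=\{cx:x\in X\}$ and $F^*=F\setminus\{0\}$. A line of slope $r$ is a set $\{(x,y)\in F^2:y=rx+s\}$. The symbol $\gg$ above hides a positive absolute constant; all constants below are explicit.

\subsection{Acknowledgement of earlier ideas}

The use of the set of quotients of differences, and of averaging over slopes, goes back to \cite{BKT}, to Glibichuk and Konyagin (\cite{GK}) and to \cite{Garaev}. The plan of showing that this set either fails a closure property or contains a subfield is taken from \cite{KS} and \cite{LRN}. Our Cases 1, 2 and 3 correspond to Cases 2, 4 and 5 of \cite{LRN}, and Lemma \ref{lemma:line} does the job of the covering arguments there. The sources of the two preliminary lemmas are given with their statements.

\section{Preliminary results}\label{section:prelim}

The first lemma is a known form of Pl\"unnecke's inequality with a large subset; compare Katz and Shen (\cite{KSprime}). The proof is the induction of Petridis (\cite{Petridis}). In place of his ratio we minimise a difference, of the kind associated with Hamidoune's isoperimetric method (see \cite{BL}), and this makes the subset large automatically.

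\begin{lemma}\label{lemma:sums}
Let $A\subseteq F$ be nonempty, with $|A+A|\leq K|A|$. Then there is a set $X\subseteq A$ with $|X|\geq |A|/2$ such that
$$|X+A+C|\leq 2K|X+C|\quad\text{for every } C\subseteq F.$$
\end{lemma}

\begin{proof}
Choose $X\subseteq A$ to minimise $|X+A|-2K|X|$. Comparison with $A$ shows that the minimum is at most $-K|A|$, so $|X|\geq|A|/2$. Comparison with any $Z\subseteq X$ gives
\begin{equation}\label{minimal}
|X+A|-|Z+A|\leq 2K(|X|-|Z|).
\end{equation}
Now build $C$ one element at a time, starting from the empty set. When $c$ is to be added to $C$, put $Z=\{x\in X:x+c\in X+C\}$. The set $X+C$ gains exactly $|X|-|Z|$ elements. Since $Z+A+c$ already lies in $X+A+C$, the latter set gains at most $|X+A|-|Z+A|$ elements. By \eqref{minimal}, the required inequality is preserved.
\end{proof}

The second lemma is the usual argument for finding a subgraph of large minimum degree, with a threshold that depends on the number of vertices remaining. It replaces the selection lemma of Rudnev (\cite{Rudnev}). The idea of adjusting a popularity threshold so as to avoid a logarithm was used by Li (\cite{Li}).

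\begin{lemma}\label{lemma:products}
Let $X\subseteq F^*$ have $m\geq1$ elements, with $|X\cdot X|\leq\kappa m$. Then there are a dilate $Y=c^{-1}X$ and a nonempty set $B\subseteq Y$ such that
$$|\{u\in B:bu\in Y\}|\geq\frac{m^{3/2}}{4\kappa|B|^{1/2}}\quad\text{for every } b\in B.$$
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $x_1x_2=x_3x_4$ has at least $m^4/|X\cdot X|\geq m^3/\kappa$ solutions in $X$. Some value $x_4=c$ occurs in at least $m^2/\kappa$ of them. Put $Y=c^{-1}X$, and call a pair $(b,u)\in Y\times Y$ \emph{good} if $bu\in Y$. Dividing the equation by $c^2$ shows that there are at least $m^2/\kappa$ good pairs.

Suppose that no nonempty $B\subseteq Y$ has the stated property. Starting from $B=Y$, repeatedly delete from $B$ an element $b$ for which the inequality fails, until nothing is left. Since goodness is symmetric, the deletion made when $|B|=k$ removes fewer than $m^{3/2}/(2\kappa\sqrt{k})$ good pairs from $B\times B$. The total number of good pairs is therefore less than
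$$\frac{m^{3/2}}{2\kappa}\sum_{k=1}^m\frac1{\sqrt k}\leq\frac{m^2}{\kappa},$$
which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

We may assume that $A$ is nonempty. Write $\max\{|A+A|,|A\cdot A|\}=K|A|$, take $X\subseteq A$ from Lemma \ref{lemma:sums}, and put $m=|X|$ and $\kappa=2K$. It is enough to prove that
\begin{equation}\label{goal}
m\leq 2^{10}\kappa^{11},
\end{equation}
since then $|A|\leq 2m\leq(4K)^{11}$.

Taking $C=\{0\}$, $C=X$ and $C=X+X$ in turn in Lemma \ref{lemma:sums}, we obtain
\begin{equation}\label{sums}
\begin{gathered}
|X+X|\leq\kappa m,\qquad |X+X+X|\leq\kappa^2m,\\
|X+X+X+X|\leq\kappa^3m.
\end{gathered}
\end{equation}
Also $|X\cdot X|\leq K|A|\leq\kappa m$, so Lemma \ref{lemma:products} applies. Dilating $A$ and $X$ together affects neither \eqref{hypothesis} nor \eqref{sums}, so we may assume that $Y=X$. We then have a nonempty set $B\subseteq X$ such that each of the sets
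$$B_b:=\{u\in B:bu\in X\}\qquad(b\in B)$$
has at least $N$ elements, where
\begin{equation}\label{N}
N:=\frac{m^{3/2}}{4\kappa|B|^{1/2}}\geq\frac{m}{4\kappa}.
\end{equation}
If $|B|=1$, then $N\leq1$, so $m\leq4\kappa$ and \eqref{goal} holds. Assume therefore that $|B|\geq2$, and let
$$R:=\left\{\frac{b_1-b_2}{b_3-b_4}:b_1,b_2,b_3,b_4\in B,\ b_3\neq b_4\right\}$$
be the set of slopes determined by $B\times B$. Note that $0\in R$, and that
\begin{equation}\label{injective}
(x,w)\mapsto\xi x+w\ \text{ is injective on $B\times B$ whenever $\xi\notin R$.}
\end{equation}
Indeed, two distinct pairs with $\xi x+w=\xi x'+w'$ would have $x\neq x'$ and $\xi=(w'-w)/(x-x')$.

\subsection{A rich line of each slope}

The following count is used in all three cases.

\begin{lemma}\label{lemma:line}
For each $r\in R$ there is a set $L_r\subseteq B\times B$, contained in a line $y=rx+s$, such that
$$|L_r|\geq\frac{N^4}{\kappa^5m^3}.$$
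\end{lemma}

\begin{proof}
Write $r=(b_1-b_2)/(b_3-b_4)$ with $b_i\in B$. There are at least $N^4$ quadruples $(u_1,u_2,u_3,u_4)$ with $u_i\in B_{b_i}$. To each of them assign the triple
$$(u_1+u_2,\ \ u_3+u_4,\ \ b_1u_1+b_2u_2+b_3u_3+b_4u_4).$$
All the $u_i$ and all the $b_iu_i$ lie in $X$. By \eqref{sums}, there are at most $(\kappa m)^2\kappa^3m$ possible triples, so some triple $(s_1,s_2,s_3)$ is assigned to at least $N^4/(\kappa^5m^3)$ quadruples. These quadruples have $u_1=s_1-u_2$ and $u_4=s_2-u_3$. Hence they give distinct points $(u_2,u_3)\in B\times B$, all satisfying
$$(b_3-b_4)u_3-(b_1-b_2)u_2=s_3-b_1s_1-b_4s_2.$$
This is the equation of a line of slope $r$.
\end{proof}

Combining the lemma with \eqref{N}, we have for every $r\in R$
\begin{equation}\label{rich}
|L_r||B|^2\geq\frac{m^3}{2^8\kappa^9}\qquad\text{and}\qquad |L_r|N\geq\frac{m^2}{2^{10}\kappa^{10}}.
\end{equation}

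\subsection{Three cases}

We ask whether $R$ is closed under adding $1$ and under division by elements of $B$.

\medskip
\textbf{Case 1}: There is some $r\in R$ with $r+1\notin R$.

For $(x,y)\in L_r$ and $w\in B$, the sums
$$x+y+w=(r+1)x+w+s$$
are distinct by \eqref{injective}, and they lie in $X+X+X$. Thus $|L_r||B|\leq\kappa^2m$, and so $|L_r||B|^2\leq\kappa^2m^2$. The first inequality in \eqref{rich} gives $m\leq2^8\kappa^{11}$.

\medskip
\textbf{Case 2}: There are $r\in R$ and $b\in B$ with $r/b\notin R$.

For $(x,y)\in L_r$ and $w\in B_b$, the sums
$$y+bw=b\left(\frac rb\,x+w\right)+s$$
are distinct by \eqref{injective}, and they lie in $X+X$. Thus $|L_r|N\leq\kappa m$. The second inequality in \eqref{rich} gives $m\leq2^{10}\kappa^{11}$.

\medskip
\textbf{Case 3}: We have $1+R\subseteq R$, and $b^{-1}R\subseteq R$ for all $b\in B$.

As $R$ is finite, $bR=R$ for all $b\in B$. The set
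$$H:=\{h\in F:h+R\subseteq R\}$$
contains $1$ and is closed under addition. It is also closed under multiplication by each $b\in B$, because $bh+R=b(h+R)\subseteq R$ for $h\in H$. So $H$ contains all sums of products of elements of $B$. These form a subring of the finite field $F$, and hence a subfield $G$ containing $B$. Since $0\in R$, we have $G\subseteq H\subseteq R$. Since $B\subseteq A\cap G$, hypothesis \eqref{hypothesis} gives
$$|R|\geq|G|\geq|B|^2.$$

There are fewer than $|B|^4/2$ unordered pairs of distinct points in $B\times B$, so some $r\in R$ is the slope of at most $|B|^2/2$ of them. Deleting one point from each such pair leaves a set $P\subseteq B\times B$, with $|P|\geq|B|^2/2$, no two points of which lie on a line of slope $r$. The translates $z+L_r$, for $z\in P$, therefore lie on distinct parallel lines. They are all contained in $(X+X)\times(X+X)$, and so
$$\tfrac12|L_r||B|^2\leq|X+X|^2\leq\kappa^2m^2.$$
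The first inequality in \eqref{rich} gives $m\leq2^9\kappa^{11}$.

\medskip
Thus \eqref{goal} holds in every case, and Theorem \ref{theorem:main} follows. \qed

\end{document}
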